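\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\DL}{{\mathcal D}_L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lsp}{Lsp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Analytic bi-axisymmetric plane domains]{A short proof of the spectral determination of analytic bi-axisymmetric plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelditch proved that, under generic conditions, an analytic plane domain with the symmetries of an ellipse and an axis of given length is determined among such domains by its Dirichlet spectrum. We give a short proof, based on Rellich's identity, plane waves, and one differentiation with respect to the boundary. It uses neither normal forms nor layer potentials, and no stationary phase expansion is computed beyond its leading term.
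\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the inverse spectral theorem of Zelditch \cite{Z.1}. For $L>0$, let $\DL$ be the class of bounded, simply connected plane domains $\Omega$ such that
$$\left\{\begin{array}{ll}
\bullet & \bO \text{ is real analytic;}\\
\bullet & \Omega \text{ is invariant under } (x,y)\mapsto(\pm x,\pm y);\\
\bullet & \text{one axis has length } L \text{ and is a non-degenerate bouncing ball orbit } \gamma;\\
\bullet & L_\gamma=2L \text{ has multiplicity one in } \Lsp(\Omega).
\end{array}\right.$$
We write $\Spec(\Omega)$ for the Dirichlet spectrum.

\begin{theo}\label{TH}
Let $\Omega_0,\Omega_1\in\DL$ and $\Spec(\Omega_0)=\Spec(\Omega_1)$. If the two orbits are elliptic, suppose also that $4L$ has multiplicity one in both length spectra. Then $\Omega_0$ and $\Omega_1$ are congruent.
\end{theo}

Here $\Lsp(\Omega)$ consists of the lengths of closed generalized billiard trajectories, iterates included. A length has multiplicity one if exactly one oriented closed trajectory has that length. Non-degeneracy will mean only that $\pm1$ are not eigenvalues of the linear Poincar\'e map $P_\gamma$, whereas \cite{Z.1} excludes all roots of unity. We do not assume that $\Omega$ is convex, or that any length is isolated.

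The hypotheses on lengths call for a comment. The statement in the 1999 preprint of \cite{Z.1} does not fix $L$ and mentions only the length $L_\gamma$. Its proof, however, compares the two domains at the same times $2rL$ and reads the invariants of $\gamma^r$ off the wave trace for every $r$ \cite[\S6]{Z.1}. Accordingly, the theorem is restated in \cite[\S1.1.1]{Z.3} and \cite[Theorem 1]{HZ.1} with $L$ prescribed and with all the lengths $2rL$ of multiplicity one. Theorem \ref{TH} contains the theorem in this form, and asks less of the iterates. We do not prove injectivity on $\bigcup_L\DL$ with no further hypothesis, and neither do these papers. We do show that, with no condition at $4L$, $\Spec$ is at most two-to-one on $\DL$ (\S\ref{CONC}). We also show that the length and non-degeneracy of the axis of $\Omega_1$ follow from the other hypotheses (\S\ref{AXIS}).

The earlier proofs are of two kinds. In \cite{Z.1} a quantum Birkhoff normal form is constructed at $\gamma$ and shown to be a spectral invariant, after which a theorem of Colin de Verdi\`ere \cite{CV} recovers the boundary. Iantchenko, Sj\"ostrand and Zworski \cite{ISZ} obtain the normal form from the monodromy operator and trace formula of \cite{SZ}. Proofs of the second kind locate the highest derivative of the boundary in each of the wave invariants of Guillemin and Melrose \cite{GM}. This is done in \cite{Z.2,Z.3} by regularizing the Balian--Bloch series and sorting Feynman diagrams, and by Hezari and Zelditch \cite{HZ.1} with a monodromy operator built from layer potentials.

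Our proof is of the second kind and is closest to \cite{HZ.1}. Up to normalization, the coefficient in Proposition \ref{VAR} is the one found in \cite{Z.3,HZ.1}. The use of $\gamma^2$ to decide between two possible curvatures is due to Hezari and Zelditch \cite{HZ.3}. Our contribution is the short route to these facts. It quotes only Rellich's identity, propagation of singularities, and the standard microlocal calculus.

\subsection{Outline of the proof}

\subsubsection{Reduction to the boundary}
Rellich's identity \cite{Re} expresses the derivative of the wave trace as an integral over the closed curve $\bO$, where ordinary pseudodifferential cutoffs localize it to $\gamma$. Similar reductions appear in \cite{EPT,V}.

\subsubsection{Plane waves}
Near the ends of the axis, $\bO$ consists of two arcs $y=\pm f(x)$. As in Rayleigh's treatment of gratings \cite{Ra}, we write the waves between them as superpositions of plane waves. These are exact solutions, so there are no transport equations. If $E_\pm$ denotes restriction to the two arcs, a wave crosses the domain by $T=E_+E_-^{-1}$, a transfer operator in the sense of \cite{B}. The singularity of the wave trace at $2rL$ is given, to all orders, by a weighted trace of $T^{2r}$.

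\subsubsection{Conclusion of the proof}
The leading terms at $2L$ and $4L$ determine $f''(0)$. If two profiles first differ at order $2n\ge4$, we join them by a line segment and differentiate the trace along it, in the spirit of the Hadamard variation used in \cite{HZ.2}. Since $f$ enters $E_\pm$ only through an exponential, the derivative is explicit. Its leading term is a non-zero multiple of $k^{1-n}$ which is constant along the segment, so the two wave traces differ.

\subsection{Future problems}
The method leaves open whether $L$ is always a spectral invariant, and whether the condition at $4L$ can be dropped in the elliptic case. Both questions seem to require control of closed trajectories far from the axis.

\section{Preliminaries}

\subsection{Billiards on plane domains}
Until further notice $\Omega$ is any bounded, simply connected analytic domain with the two symmetries. A \emph{ray} is a unit speed generalized billiard trajectory, which may graze or glide along $\bO$ \cite[\S24.3]{H}. Limits of rays are rays. Since no line has contact of infinite order with $\bO$, a ray is determined by its initial data.

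Each reflection reverses the orientation of the Jordan curve $\bO$, and so fixes exactly two of its points. Thus each coordinate axis meets $\bO$ exactly twice, at right angles. Let $\gamma$ be the vertical axis, of length $L$. In a thin strip around $x=0$,
$$\overline\Omega=\{|y|\le f(x)\},\qquad f \text{ even and analytic},\qquad f(0)=L/2 .$$
We parametrize the upper and lower arcs by $q_\pm(x)=(x,\pm f(x))$ and put $g=1+Lf''(0)$. The length of a chord joining the arcs is
\begin{equation}\label{ELL}
\ell(x,x')=|q_+(x)-q_-(x')|=L+\frac{gx^2-2xx'+gx'^2}{2L}+O(|x|^4+|x'|^4).
\end{equation}
This function generates the billiard map from one arc to the other, whose linearization therefore has trace $2g$. Squaring gives $\Tr P_\gamma=4g^2-2$. Hence $\gamma$ is non-degenerate exactly when $g\ne0,\pm1$. It is then elliptic if $|g|<1$ and hyperbolic if $|g|>1$.

\subsection{The wave trace as a boundary integral}
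Let $\varphi_j$ be a real orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_j^2$. Let $\nu$ be the outward normal, $dq$ arclength, and $\psi_j=\partial_\nu\varphi_j$. Put
$$W(t)=\sum_j\cos t\lambda_j,\qquad S(t,q,q')=\sum_j\frac{\sin t\lambda_j}{\lambda_j}\,\psi_j(q)\psi_j(q').$$
Like all time-dependent kernels below, $S$ is a smooth function of the space variables with values in distributions of $t$. Rellich's identity $\int_{\bO}(q\cdot\nu)\psi_j^2\,dq=2\lambda_j^2$ gives
\begin{equation}\label{REL}
-2W'(t)=\int_{\bO}(q\cdot\nu)\,S(t,q,q)\,dq .
\end{equation}

We also write $S$ for the operator on $\R\times\bO$ with kernel $S(t-t',q,q')$. For $h\in{\mathcal E}'(\R\times\bO)$, let $u_h$ be the solution of the wave equation in $\R\times\Omega$ which has boundary value $h$ and vanishes for $t\ll0$. By Green's formula, its coefficients $u_j=\langle u_h,\varphi_j\rangle$ satisfy $u_j''+\lambda_j^2u_j=-\int h\psi_j\,dq$. Therefore
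\begin{equation}\label{DN}
Sh=-\partial_\nu u_h\quad\text{at times later than } \supp h.
\end{equation}

A ray which is at $q\in\bO$ at time $t$, with tangential velocity $v$, determines the covectors $k(v\,dq-dt)$, $k\neq0$, at $(t,q)$. Call two covectors \emph{joined} if they come from the same ray and the same $k$. We use the theorem of Melrose and Sj\"ostrand (\cite{MS}, \cite[Theorem 24.5.3]{H}) in the following form.

\begin{theo}\label{PROP}
At times later than $\supp h$, every point of $\WF(\partial_\nu u_h)$ is joined to a point of $\WF(h)$.
\end{theo}

\begin{cor}\label{LOC}
Let $t_0>0$. Let $R$ be a pseudodifferential operator on $\R\times\bO$ which commutes with time translations and has kernel supported in $|t-t'|\le t_0/2$. Suppose its microsupport contains no covector coming from a closed ray of length $t_0$. Then $\int_{\bO}(q\cdot\nu)(SR)(t,q,q)\,dq$ is smooth near $t_0$. In particular, $W$ is smooth near $t_0$ if $t_0\notin\Lsp(\Omega)$.
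\end{cor}

\begin{proof}
Let $A_1,A_2$ be compactly supported pseudodifferential operators, with $A_1$ supported at later times than $A_2$, whose microsupports contain no joined pair. By Theorem \ref{PROP} and \eqref{DN}, $A_1SA_2$ maps ${\mathcal E}'$ to $C^\infty$. By the closed graph theorem its kernel is smooth. Since being joined is a closed relation, $\WF'(S)$ consists of joined pairs over $t>t'$. (If one covector of a point of $\WF'(S)$ were zero, the other would have no $dt$ component, by translation invariance. It would come from no ray, and we exclude it by taking one $A_i$ to be a cutoff function.)

By the rules for restricting and integrating wave front sets \cite[\S8.2]{H}, a singularity at $t_0$ requires a covector in the microsupport of $R$ which is joined to its own translate by $t_0$. Such a covector comes from a closed ray of length $t_0$. For the last statement, take $R=I$ and use \eqref{REL}.
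\end{proof}

\subsection{Semiclassical operators}
We use the calculus on $\R$ with large parameter $k$; see \cite{Zw}. A \emph{symbol} is a smooth function $a\sim\sum_{j\ge0}k^{-j}a_j$, supported near the origin in the variables other than $k$. Pseudodifferential operators and \emph{transfer operators} have, respectively, the kernels
$$\frac k{2\pi}\int e^{ik(x-x')\xi}a(x,x',\xi,k)\,d\xi,\qquad
e^{-i\pi/4}\Big(\frac k{2\pi L}\Big)^{1/2}e^{ik\ell(x,x')}a(x,x',k).$$
We call either one \emph{normalized} if $a_0(0)=1$. Normalized pseudodifferential operators are closed under composition. Since $d\ell(0,0)=0$, composing one of them with a normalized transfer operator, on either side, gives a normalized transfer operator.

A kernel is \emph{negligible} if it is $O(k^{-\infty})$ in $C^\infty$. A \emph{cutoff} $Q$ is a pseudodifferential operator with $a=1$ near the origin. We write $X\equiv Y$ if $(X-Y)Q$ is negligible for all cutoffs of sufficiently small support. The operators on $\R$ that we use all quantize canonical transformations fixing the origin of $T^*\R$, so such relations may be multiplied.

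To return to the time variable, put
$$X^\vee(t)=\frac1{2\pi}\int_1^\infty e^{-ikt}X(k)\,dk .$$
If $X$ is negligible, $X^\vee$ is smooth. If $X$ is an integral of $k^me^{ik\Phi}a$ with $a$ a symbol, then integration by parts in $k$ shows that $X^\vee$ is smooth for $t\notin\Phi(\supp a)$.

\section{Plane waves and the wave trace}

\subsection{The transfer operator}
Let $\chi\in C_0^\infty(\R)$ be real, equal to $1$ near $0$, and supported in a small interval. All symbols below are supported in this interval in each variable. Put $\eta=\sqrt{1-\xi^2}$ and $\omega=(\xi,\eta)$, and define
$$Hv(z)=\Big(\frac k{2\pi}\Big)^{1/2}\int e^{ikz\cdot\omega}\chi(\xi)v(\xi)\,d\xi,\qquad
E_\pm v(x)=\chi(x)\,Hv(q_\pm(x)).$$
Then $e^{-ikt}Hv$ solves the wave equation in the whole plane, and $\partial_yH=ikH\eta$. The phases $x\xi\pm f(x)\eta$ of $E_\pm$ generate canonical transformations fixing the origin.

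\begin{lem}\label{TN}
There are operators $E_\pm^{-1}$ with $E_\pm E_\pm^{-1}\equiv I\equiv E_\pm^{-1}E_\pm$, such that
$$N_\pm=E_\pm\eta E_\pm^{-1}\qquad\text{and}\qquad T=E_+E_-^{-1}$$
are, respectively, normalized pseudodifferential operators and a normalized transfer operator.
\end{lem}

\begin{proof}
The kernels of $E_\pm E_\pm^*$ and $E_\pm\eta E_\pm^*$ are integrals in $\xi$ with phase $(x-x')\tilde\xi$, where
$$\tilde\xi=\xi\pm\eta\,\frac{f(x)-f(x')}{x-x'} .$$
At $x=x'=0$ we have $\tilde\xi=\xi$. Taking $\tilde\xi$ as the variable of integration shows that both are normalized pseudodifferential operators. The same holds for $E_\pm^*E_\pm$, with the roles of $x$ and $\xi$ exchanged. Let $G_\pm$ be a parametrix for $E_\pm E_\pm^*$ at the origin and put $E_\pm^{-1}=E_\pm^*G_\pm$. This is a right inverse, and also a left inverse because $E_\pm^*E_\pm$ is elliptic. The claim about $N_\pm$ follows.

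The kernel of $E_+E_-^*$ is
$$\frac k{2\pi}\,\chi(x)\chi(x')\int e^{ik(q_+(x)-q_-(x'))\cdot\omega}\chi(\xi)^2\,d\xi .$$
The phase is stationary only when $\omega$ is the direction of the chord. There its value is $\ell(x,x')$, and its second derivative is $-L$ if $x=x'=0$. By stationary phase, $E_+E_-^*$ is a normalized transfer operator. Hence so is $T=E_+E_-^*G_-$.
\end{proof}

\subsection{The trace formula}
Put $w(x)=f(x)-xf'(x)$ and, for a cutoff $Q$,
\begin{equation}\label{J}
J_r(k)=\Tr\big(w\,(N_++N_-)\,T^{2r}Q\big).
\end{equation}
This definition involves only the function $f$ near $0$, and not the domain.

\begin{prop}\label{TRACE}
Let $r\in\{1,2\}$ and suppose that $\gamma^r$ is the only closed ray of length $2rL$. If $\chi$, and then $Q$, have sufficiently small support, then $W-2\Re J_r^\vee$ is smooth near $t=2rL$.
\end{prop}

\begin{proof}
Take $\supp\chi$ so small that
\begin{equation}\label{SMALL}
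|\ell(x,x')-L|<L/20,\qquad (z-q_-(x'))\cdot\omega>-L/4
\end{equation}
whenever $x,x',\xi\in\supp\chi$ and $z=(x,y)\in\overline\Omega$. We write $\simeq$ for equality modulo functions smooth near $t=2rL$.

\emph{Step 1: localization.} The kernel $Q^\vee(t-t',x,x')$ is that of a classical pseudodifferential operator in $(t,x)$, which is microlocally the identity near the covectors $-k\,dt$, $k>0$, over $x=0$. Multiply $Q^\vee(t,x,x')$ by a smooth function of $t$ which equals $1$ near $0$ and is supported in $|t|<L/4$. This changes it by a smooth kernel. Placed on the lower arc, the result is the kernel $h(t,q;x')$ of an operator ${\bf Q}$ on $\R\times\bO$.

Subtract from the identity the operator ${\bf Q}$, its complex conjugate, and their mirror images on the upper arc. Corollary \ref{LOC} applies to the difference. Since $S$ is real and commutes with the reflections, \eqref{REL} and \eqref{DN} give
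$$W'(t)\simeq2\Re\int\big[(q\cdot\nu)\,\partial_\nu u\big](t,q_-(x);x)\,dx,$$
where $u(t,z;x')$ is the solution $u_h$ with $x'$ as a parameter. For $t>L/4$, $u$ vanishes on the boundary. On the lower arc we then have $\partial_xu=f'\partial_yu$, and $(q\cdot\nu)\partial_\nu u=q\cdot\nabla u=-w\,\partial_yu$. Thus
\begin{equation}\label{STEP}
W'(t)\simeq-2\Re\int w(x)\,\partial_yu(t,q_-(x);x)\,dx .
\end{equation}

\emph{Step 2: the reflected waves.} Let $\sigma$ act on functions in the plane by $y\mapsto-y$, and put
$$U=\sum_{j=0}^{2r}(-\sigma)^jHV_j,\qquad V_j=E_-^{-1}T^jQ .$$
The kernel $U^\vee(t,z;x')$ solves the wave equation exactly. We compute the boundary values of $U$ modulo negligible kernels.

By shrinking $Q$ we may microlocalize the $V_j$ as close to the origin as we wish. Since $\partial_\xi(z\cdot\omega)=x-y\xi/\eta$, non-stationary phase then shows that $HV_j$ is negligible on the part of $\overline\Omega$ where $\chi(x)\ne1$. The boundary value of $HV_j$ is therefore $E_-V_j=T^jQ$ on the lower arc, $E_+V_j=T^{j+1}Q$ on the upper arc, and zero elsewhere. The sum telescopes: $U$ equals $Q$ on the lower arc, $T^{2r+1}Q$ on the upper arc, and zero on the rest of $\bO$.

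By the first inequality in \eqref{SMALL}, if $X$ is a product of $m\le5$ transfer operators, then $X^\vee$ is smooth for $|t-mL|>L/4$. So $u-U^\vee$ has smooth boundary values for $t<2rL+3L/4$. The phase of $HV_j$ is $(z-q_-(x_0))\cdot\omega+\sum_{i=1}^j\ell(x_{i-1},x_i)$. By the second inequality, $u-U^\vee$ is smooth on $\overline\Omega$ for $t<-L/4$. Uniqueness and regularity for the mixed problem now show that $u-U^\vee$ is smooth up to the boundary for $t<2rL+3L/4$, jointly with the parameter $x'$. We may thus replace $u$ by $U^\vee$ in \eqref{STEP}.

\emph{Step 3: the vertical derivative.} Modulo negligible kernels, $\partial_yHV_j$ equals $ikN_-T^jQ$ on the lower arc and $ikN_+T^{j+1}Q$ on the upper arc. Since $\partial_y\sigma=-\sigma\partial_y$, on the lower arc
$$\partial_yU=ik\Big(N_-+\sum_{m=1}^r(N_++N_-)T^{2m}\Big)Q .$$
Only the term $m=r$ contributes a singularity near $t=2rL$. So \eqref{STEP} becomes $W'\simeq2\Re(-ikJ_r)^\vee=(2\Re J_r^\vee)'$.
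\end{proof}

\section{Wave invariants and the boundary}

\subsection{Leading terms}
Suppose now that $g\ne0,\pm1$. With the convention $(-\mu)^{-1/2}=-i\mu^{-1/2}$ for $\mu>0$, put
$$c(g)=(2g-2)^{-1/2}(2g+2)^{-1/2},\qquad b=\frac{Lg}{2(g^2-1)} .$$
Both numbers are non-zero.

\begin{lem}\label{SP}
Let $T_1,\dots,T_4$ be normalized transfer operators of sufficiently small support. Let $\rho(x)=O(x^{2n})$ be smooth, with $n\ge0$. Then
\begin{align}
\Tr(\rho\,T_1T_2)&=e^{2ikL}\Big(c(g)\Big(\frac{ib}{2k}\Big)^n\frac{\rho^{(2n)}(0)}{n!}+O(k^{-n-1})\Big),\label{TWO}\\
\Tr(T_1T_2T_3T_4)&=e^{4ikL}\Big(\frac{c(g)}{2g}+O(k^{-1})\Big).\label{FOUR}
\end{align}
The expressions in parentheses have complete expansions in powers of $k^{-1}$.
\end{lem}

\begin{proof}
The trace of a product of $m$ transfer operators is an integral over $\R^m$ with phase $\sum_{j\in\Z/m}\ell(x_j,x_{j+1})$. By \eqref{ELL}, the Hessian $M$ of this phase at the origin is circulant, with eigenvalues $\mu_j/L$, where $\mu_j=2g-2\cos(2\pi j/m)$. For $m=2$ the $\mu_j$ are $2g\pm2$. For $m=4$ they are $2g\pm2,2g,2g$. So the origin is a non-degenerate critical point, and the only one in a small support. The stationary phase prefactor, multiplied by the constants in the kernels, is $e^{imkL}\prod_j\mu_j^{-1/2}$. This gives \eqref{FOUR}.

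For \eqref{TWO}, the amplitude is $\rho(x_1)a$ with $a_0(0)=1$. By \cite[Theorem 7.7.5]{H}, the prefactor is multiplied by the series
$$\sum_{j\geq 0}\ \sum_{p=0}^{2j}\frac{(ik)^{-j}}{2^{j+p}\,p!\,(j+p)!}\,\langle M^{-1}D,D\rangle^{j+p}\big(\Theta^p\rho\,a\big)(0),\qquad D=-i\partial,$$
where $\Theta$ is the phase minus its Taylor polynomial of degree two. As $\Theta^p\rho$ vanishes to order at least $3p+2n$, a term is zero unless $2j\ge p+2n$. The first surviving term has $j=n$ and $p=0$, and in it all $2n$ derivatives fall on $\rho(x_1)$. Finally,
$M=\frac2L\left(\begin{smallmatrix}g&-1\\-1&g\end{smallmatrix}\right)$, so $(M^{-1})_{11}=b$.
\end{proof}

Since $w(0)=L/2$, the lemma gives
\begin{equation}\label{LEAD}
J_1=e^{2ikL}\big(Lc(g)+O(k^{-1})\big),\qquad J_2=e^{4ikL}\Big(\frac{Lc(g)}{2g}+O(k^{-1})\Big),
\end{equation}
again with complete expansions. Let $\vartheta\in C_0^\infty(\R)$ equal $1$ near $2rL$ and have small support. Under the hypothesis of Proposition \ref{TRACE}, Fourier inversion then gives
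\begin{equation}\label{INV}
\int\vartheta(t)e^{ikt}W(t)\,dt=J_r(k)+O(k^{-\infty}),\qquad k\to+\infty .
\end{equation}
So the spectrum determines $J_r$ modulo $O(k^{-\infty})$.

\subsection{Variation of the profile}

\begin{prop}\label{VAR}
Let $f_0,f_1$ be smooth even functions with $f_0(0)=L/2$ and $g=1+Lf_0''(0)\ne0,\pm1$. Suppose that $\rho=f_1-f_0=O(x^{2n})$ with $n\ge2$. Then
$$J_1[f_1]-J_1[f_0]=4ikL\,e^{2ikL}\,c(g)\Big(\frac{ib}{2k}\Big)^n\frac{\rho^{(2n)}(0)}{n!}+O(k^{-n}).$$
\end{prop}

\begin{proof}
Define $J_1$ by \eqref{J} for each profile $f_s=f_0+s\rho$, $0\le s\le1$, with fixed small $\chi$ and $Q$. These profiles have the same $L$ and $g$, so Lemma \ref{SP} holds uniformly in $s$, with the same $c(g)$ and $b$. The parametrices $G_\pm$ can be chosen smooth in $s$, with errors whose $s$-derivatives are also negligible.

Denote $d/ds$ by a dot. From the kernel of $E_\pm$ we read off $\dot E_\pm=\pm ik\rho E_\pm\eta$. The rule for differentiating an inverse then gives
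$$\dot T\equiv ik\,(\rho N_+T+T\rho N_-),\qquad \dot N_\pm\equiv\pm ik\,(\rho N_\pm^2-N_\pm\rho N_\pm).$$
Insert these in
\begin{align*}
\dot J_1={}&\Tr\big(\dot w(N_++N_-)T^2Q\big)+\Tr\big(w(\dot N_++\dot N_-)T^2Q\big)\\
&+\Tr\big(w(N_++N_-)(\dot TT+T\dot T)Q\big).
\end{align*}
The first trace is $O(k^{-n})$ by \eqref{TWO}, because $\dot w=\rho-x\rho'=O(x^{2n})$.

Expand the other two traces. Each term is $\pm ik$ times the trace of a product of one $\rho$, one $w$, two factors $T$, and some normalized pseudodifferential operators. Moving $\rho$ to the front by cyclicity turns it into $\pm ik\frac L2\Tr(\rho\,T_1T_2)$, with $T_1,T_2$ normalized transfer operators. The leading term in \eqref{TWO} does not depend on $T_1,T_2$, so it only remains to count signs. The second trace has two terms of each sign, and these cancel to leading order. The third has eight terms, all with the plus sign. Hence $\dot J_1$ equals the right side of the asserted formula, uniformly in $s$. Integrate over $[0,1]$.
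\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{TH}}\label{CONC}
Rotate $\Omega_0$ and $\Omega_1$ so that the given axes are vertical. Let $f_0,f_1$ be their profiles and $g_i=1+Lf_i''(0)$. By \eqref{INV},
\begin{equation}\label{SAME}
J_1[f_0]=J_1[f_1]+O(k^{-\infty}).
\end{equation}
By \eqref{LEAD}, $c(g_0)=c(g_1)$. Since $c(g)^{-2}=4(g^2-1)$, we get $g_1=\pm g_0$, so the orbits are both hyperbolic or both elliptic. In the hyperbolic case $c(g)$ is real with the sign of $g$, and so $g_0=g_1$. In the elliptic case \eqref{INV} also holds for $r=2$, and the second formula in \eqref{LEAD} gives $g_0=g_1$.

Thus $\rho=f_1-f_0$ is even, analytic and $O(x^4)$. If it were not identically zero, it would vanish to some exact order $2n\ge4$, and Proposition \ref{VAR} would contradict \eqref{SAME}. So the closed connected analytic curves $\partial\Omega_0$ and $\partial\Omega_1$ share an arc. They therefore coincide, and $\Omega_0=\Omega_1$. \qed

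\medskip
The length $4L$ served only to fix the sign of $g$. Without that hypothesis, the same argument shows that at most two congruence classes in $\DL$ have a given spectrum.

\subsection{The length of the axis}\label{AXIS}
If $\gamma$ is the shortest closed ray, then by Corollary \ref{LOC}, \eqref{LEAD} and \eqref{INV}, $2L$ is the first positive singularity of $W$. Among such domains $L$ need not be prescribed, as was observed in \cite{Z.3,HZ.1}. In general, Theorem \ref{TH} needs no assumption on the axes of $\Omega_1$, but only the assumptions on multiplicity.

\begin{prop}
Let $\Omega_0\in\DL$. Let $\Omega_1$ be a bounded, simply connected analytic domain with the two symmetries, isospectral to $\Omega_0$. If $2L$ has multiplicity one in $\Lsp(\Omega_1)$, then $\Omega_1\in\DL$.
\end{prop}

\begin{proof}
The closed ray $\beta$ of length $2L$ in $\Omega_1$ is unique, so it is invariant under time reversal and under both reflections. By the first invariance it meets the boundary orthogonally, and shuttles between two consecutive such reflections. The set of points where this happens has at most two elements and is invariant under the reflections, so it lies on the coordinate axes. Hence $\beta$ is the $m$th iterate of an axis, of length $L_1=L/m$. Iterating a closed ray of length $2L_1$ gives one of length $2L$. So $2L_1$ has multiplicity one in $\Lsp(\Omega_1)$, and does not belong to $\Lsp(\Omega_0)$ if $m>1$.

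Apply Proposition \ref{TRACE} to this axis, with parameter $g_1$. If $g_1\ne\pm1$, the first formula in \eqref{LEAD} holds, since its proof did not use $g\neq0$. If $g_1=\pm1$, stationary phase in one of the two variables leaves
$$J_1=k^{1/2}\int e^{ik\Phi(x)}a(x,k)\,dx,\qquad a_0(0)\ne0,$$
with $\Phi=2L_1+O(x^3)$ analytic. Either $\Phi$ is constant, or $\Phi=2L_1\pm x^p$ in a suitable coordinate, with $p\ge3$. In these cases $e^{-2ikL_1}J_1$ has an expansion in powers of $k$ with a non-zero leading term of order $\frac12$ or $\frac12-\frac1p$ \cite[\S7.7]{H}. So \eqref{INV} still holds, and $J_1$ is unbounded.

In every case $W$ is singular at $2L_1$. Corollary \ref{LOC} for $\Omega_0$ then forces $m=1$. Comparison with \eqref{LEAD} for $\Omega_0$ shows that $J_1$ is bounded, so $g_1\ne\pm1$. It then shows that $g_1^2=g_0^2\ne0$.
\end{proof}

\end{document}
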